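\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{The optimal constant of strong unicity for Chebyshev approximation with bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the largest constant of strong unicity for uniform approximation by polynomials with bounded coefficients that depends only on the degree $n$, a strictly increasing modulus of continuity and a lower bound on the error. It equals $\beta^n/(2-\beta^n)$, where $\beta$ solves an extremal problem in which the coefficient bounds play no part. We determine $\beta$ up to an absolute factor, and asymptotically for H\"older classes. In particular, the exponent $n^2/2+2n$ in the modulus of uniqueness of Sipo\c s is lowered to its optimal value $n$, and all dependence on the constraints is removed. We also find the optimal constant when the constant term is allowed to be constrained.

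\noindent {\em Mathematics Subject Classification 2020}: 41A10, 41A29, 41A44, 41A50, 41A52.

\noindent {\em Keywords:} Chebyshev approximation, bounded coefficients, strong uniqueness, modulus of uniqueness, Lebesgue constants, Schur polynomials.
\end{abstract}

\section{Introduction}\label{sec:intro}

Once a best approximation is known to be unique, one would like to know how far from it an almost best approximation can lie. Write $\|\cdot\|$ for the supremum norm on $[0,1]$ and $P_n$ for the space of real polynomials of degree at most $n$, where $n\geq1$ throughout. Given a continuous $f:[0,1]\to\R$ and a nonempty closed set $K\subseteq P_n$, put
$$E:=\min_{q\in K}\|f-q\|$$
and let $p\in K$ attain this minimum. A {\it modulus of uniqueness} is a function $\Psi$ such that any $p_1,p_2\in K$ with $\|f-p_i\|\leq E+\Psi(\delta)$ satisfy $\|p_1-p_2\|\leq\delta$. A {\it constant of strong unicity}, in the sense of Newman and Shapiro \cite{NewSha63}, is a number $\gamma>0$ such that
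$$\|f-q\|\geq E+\gamma\|q-p\|\quad\text{for all }q\in K.$$
Such a constant yields the modulus $\gamma\delta/2$. We are interested in bounds that use only two pieces of information about $f$. One is a number $L\in(0,E]$. The other is a {\it modulus of uniform continuity}, i.e. a function $\omega:(0,\infty)\to(0,\infty)$ such that $|x-y|<\omega(\eps)$ implies $|f(x)-f(y)|<\eps$. The class of all functions on $[0,1]$ with modulus $\omega$ will be denoted by $H_\omega$.

For $K=P_n$, explicit bounds of this kind were extracted by Kohlenbach \cite{Koh93a,Koh93b} from classical uniqueness proofs, by the methods of proof mining; see \cite[Chapter 16]{Koh08}. Uniform estimates over classes of functions have also been studied within approximation theory. For instance, Kro\'o \cite{Kro77} found their exact order for trigonometric approximation on smoothness classes. Further references may be found in the survey of Kro\'o and Pinkus \cite{KroPin10}.

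We shall call a {\it box} any set of the form
$$K=\left\{\sum_{k=0}^n c_kX^k \mid c_k\in I_k\text{ for all }k\right\},$$
where $I_0,\ldots,I_n$ are nonempty closed intervals, which may be unbounded or degenerate. Roulier and Taylor \cite{RouTay71} characterized best approximations from boxes by alternation and proved, in particular, that they are unique when $I_0=\R$. Strong uniqueness under constraints was treated qualitatively by Chalmers and Taylor \cite{ChaTay83}. The best quantitative result for boxes that we know of is due to Sipo\c s.

\begin{theorem}[{\cite[Theorem 3.10]{Sip19}}]\label{sipos}
Let $K$ be a box with $I_0=\R$, $p_0\in K$, $f\in H_\omega$ and $L\in(0,E]$. Put $M:=\frac52\|f\|+\frac32\|p_0\|$ and $\chi:=\min\left(1,\frac{L}{8n^2M+2},\omega\left(\frac L4\right)\right)$. Then
$$\Psi(\delta)=\frac{(\chi/2)^{\frac{n^2}2+2n}}{10N_n^2(n+1)(nF_n+1)}\cdot\delta$$
is a modulus of uniqueness, where $N_n,F_n\geq1$ are explicit numbers depending only on $n$.
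\end{theorem}

Our purpose is to replace this estimate by the optimal one. Let $\beta$ be the infimum of the points $x$ for which some $e\in H_\omega+P_n$ of norm $L$ has $e(0)=-L$ and $e(x)=L$. We prove in Theorem~\ref{main} that, under the hypotheses above,
$$\gamma=\frac{\beta^n}{2-\beta^n}$$
is a constant of strong unicity. Theorem~\ref{sharp} shows that no larger constant is valid for all such $K$ and $f$. This holds for every $n$, every $L$ and every $\omega$ which is the inverse of an ordinary, strictly increasing modulus of continuity. Estimating $\beta$ gives the explicit modulus of uniqueness
\begin{equation}\label{explicit}
\Psi(\delta)=\frac14\left(\frac1{\sqrt{\omega(L)}}+\sqrt{12}\,n\right)^{-2n}\cdot\delta,
\end{equation}
in which neither $\|f\|$ nor the constraints appear. Both theorems also cover boxes with $I_0\neq\R$ when $E>\dist(f(0),I_0)$, a condition without which uniqueness can fail.

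Strong unicity constants are classically expressed through polynomials that interpolate signs at alternation points (see Cline \cite{Cli73} and \cite[Section 4]{KroPin10}), and the idea of using Schur polynomials for interpolation with missing powers in this problem is taken from \cite{Sip19}. What is new is a notion of separation of the nodes, measured relative to their distance from the endpoints, which alternation points satisfy and for which the interpolation bounds can be found exactly. These bounds are proved in Section~\ref{sec:interp} and the two theorems in Section~\ref{sec:main}. In Section~\ref{sec:rem} we compare the results with Theorem~\ref{sipos}, evaluate $\beta$, and discuss the unconstrained case and a modulus that does not involve $L$.

\section{Interpolation at separated nodes}\label{sec:interp}

For $D=\{d_0<\ldots<d_r\}\subseteq\{0,\ldots,n\}$, let $P_D$ be the span of $X^{d_0},\ldots,X^{d_r}$. Recall Descartes' rule of signs: the number of positive zeros of a nonzero polynomial, counted with multiplicity, is at most the number of sign changes in its sequence of coefficients. It has the following standard consequence.

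\begin{lemma}[{cf. \cite[Corollary 1]{RouTay71}}]\label{signs}
Let $0\leq d_0<\ldots<d_s$ be integers and $0=z_0<z_1<\ldots<z_s<z_{s+1}=\infty$. There is a polynomial $g=\sum_{j=0}^s c_jX^{d_j}$ such that, for each $j$, $(-1)^jc_j>0$ and $(-1)^jg>0$ on $(z_j,z_{j+1})$.
\end{lemma}

\begin{proof}
Some nonzero $g$ of this form vanishes at $z_1,\ldots,z_s$. By Descartes' rule, the $c_j$'s are nonzero and alternate in sign, these zeros are simple, and there are no other positive ones. Normalize $g$ so that $c_0>0$.
\end{proof}

We next recall the interpolation formula of \cite[Section 2]{Sip19}. With the convention $0^0=1$, one has
$$\det\left(y_i^{d_j}\right)_{i,j=0}^r=s_D(y_0,\ldots,y_r)\prod_{i<j}(y_j-y_i),$$
where $s_D$ is the Schur polynomial of the partition $(d_r-r,\ldots,d_1-1,d_0)$. It has nonnegative coefficients and its degree in each variable is at most $d_r-r\leq n-r$ (see \cite[Chapter I]{Mac95}). If $0\in D$, then it is positive at every point of $[0,1]^{r+1}$ with at most one zero coordinate \cite[Proposition 2.4]{Sip19}.

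Suppose that $0\in D$ and $0\leq x_0<\ldots<x_r\leq1$. By the above, interpolation from $P_D$ at these nodes is uniquely solvable. Let $l_j:=\prod_{i\neq j}\frac{X-x_i}{x_j-x_i}$ be the Lagrange polynomials. Cramer's rule gives, for $h\in P_D$ and $y\in[0,1]$,
\begin{equation}\label{formula}
h(y)=\sum_{j=0}^r h(x_j)\,\theta_j(y)\,l_j(y),\qquad
\theta_j(y):=\frac{s_D(x_0,\ldots,x_{j-1},y,x_{j+1},\ldots,x_r)}{s_D(x_0,\ldots,x_r)}\geq0.
\end{equation}
Now $\theta_j$ is a polynomial of degree at most $n-r$ with nonnegative coefficients, and $\theta_j(x_j)=1$. Therefore
\begin{equation}\label{theta}
\theta_j(y)\leq\max(1,y/x_j)^{n-r}\quad\text{for }j\geq1.
\end{equation}

\begin{notation}
Let $\beta\in(0,1]$. A sequence $x_0<\ldots<x_r$ in $[0,1]$ is called {\em $\beta$-separated} if
$$x_{j+1}-x_j\geq\beta\max(1-x_j,x_{j+1})\quad\text{for all }j<r.$$
We put $\zeta:=1-\beta$ and, for $k\geq1$ and $0\leq r\leq n$,
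$$A_k:=\frac{1+\zeta^k}{1-\zeta^k},\qquad B_r:=\beta^{r-n}(1+A_1\cdots A_r)-1.$$
\end{notation}

Separation means that $1-x_{j+1}\leq\zeta(1-x_j)$ and $x_j\leq\zeta x_{j+1}$. It follows that $x_j\geq\beta$ for $j\geq1$ and, by iteration, that
\begin{equation}\label{iter}
x_{j+k}-x_j\geq(1-\zeta^k)\max(1-x_j,x_{j+k}).
\end{equation}
In particular, subsequences of a $\beta$-separated sequence are $\beta$-separated. Note also that $1+A_1=2/\beta$, while for $k\geq2$ we have $A_k\leq A_2=\frac{1+\zeta^2}{\beta(1+\zeta)}\leq\frac1\beta$. Hence
\begin{equation}\label{mono}
2\beta^{-n}-1=B_0=B_1\geq\ldots\geq B_n.
\end{equation}

\begin{lemma}\label{neville}
Let $x_0<\ldots<x_r$ be $\beta$-separated, $v_0,\ldots,v_r\in\R$ and $y\in[0,1]$. Let $g_{j,k}$ be the polynomial of degree at most $k$ with values $v_j,\ldots,v_{j+k}$ at $x_j,\ldots,x_{j+k}$, and put $G_k:=\max_{0\leq j\leq r-k}|g_{j,k}(y)|$. Then $G_k\leq A_kG_{k-1}$ for $1\leq k\leq r$. In particular,
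$$\sum_{j=0}^r|l_j(y)|\leq A_1\cdots A_r.$$
\end{lemma}

\begin{proof}
We use the Aitken--Neville recursion
$$g_{j,k}(y)=\frac{(y-x_j)g_{j+1,k-1}(y)+(x_{j+k}-y)g_{j,k-1}(y)}{x_{j+k}-x_j}.$$
The convex function $|y-x_j|+|x_{j+k}-y|$ is largest at $y=0$ or at $y=1$, so by \eqref{iter},
$$\frac{|y-x_j|+|x_{j+k}-y|}{x_{j+k}-x_j}\leq\frac{2\max(1-x_j,x_{j+k})}{x_{j+k}-x_j}-1\leq A_k.$$
This gives the first statement. For the second, take $v_j:=\sgn l_j(y)$.
\end{proof}

\begin{proposition}\label{lebesgue}
Let $0\in D\subseteq\{0,\ldots,n\}$ with $|D|=r+1$, and let $h\in P_D$ satisfy $|h|\leq1$ on a $\beta$-separated sequence $x_0<\ldots<x_r$. Then
$$\|h\|\leq B_r\leq2\beta^{-n}-1.$$
\end{proposition}

\begin{proof}
Fix $y\in[0,1]$ and write $l_j$, $\theta_j$ for the values at $y$. By \eqref{theta}, $\theta_j\leq\beta^{r-n}$ for $j\geq1$. The factor $\theta_0$ can be eliminated, because applying \eqref{formula} to the constant $1$ shows that $\sum_j\theta_jl_j=1=\sum_jl_j$. Indeed, choose $\nu\in\{\pm1\}$ with $|l_0|+\nu l_0=0$. Then
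$$\sum_{j=0}^r\theta_j|l_j|+\nu=\sum_{j=1}^r\theta_j(|l_j|+\nu l_j)\leq\beta^{r-n}\sum_{j=0}^r(|l_j|+\nu l_j)\leq\beta^{r-n}(A_1\cdots A_r+\nu).$$
Thus $|h(y)|\leq\beta^{r-n}A_1\cdots A_r+\nu(\beta^{r-n}-1)\leq B_r$, and we conclude by \eqref{mono}.
\end{proof}

The bound $2\beta^{-n}-1$ is attained by $1-2(X/\beta)^n$, with the nodes $0$ and $\beta$. The following companion result is needed only when the constant term is constrained.

\begin{proposition}\label{lebesgue0}
Let $\alpha,\beta\in(0,1]$ and $0\in D\subseteq\{0,\ldots,n\}$ with $|D|=r+1$. Let $h\in P_D$ satisfy $h(0)=0$ and $|h|\leq1$ on a $\beta$-separated sequence $x_1<\ldots<x_r$ contained in $[\alpha,1]$. Then
$$\|h\|\leq\max(\alpha^{-n},2\beta^{-n}-1).$$
\end{proposition}

\begin{proof}
The hypotheses persist when $\alpha$ or $\beta$ is decreased, so we may assume that $\alpha^{-n}=2\beta^{-n}-1$. Then $u:=\beta/\alpha$ satisfies $u^n=2-\beta^n\geq1$. If $r=0$, then $h=0$, so let $r\geq1$ and put $t:=n-r+1$. Let $\tilde l_j$ be the Lagrange polynomials of the nodes $x_1,\ldots,x_r$. On adding the node $x_0:=0$ we get $l_j=(X/x_j)\tilde l_j$, so \eqref{formula} and \eqref{theta} give, for $y\in[0,1]$,
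\begin{equation}\label{weighted}
|h(y)|\leq\sum_{j=1}^r\max(1,y/x_j)^t\,|\tilde l_j(y)|.
\end{equation}
If $r=1$, this is at most $\alpha^{-n}$. If $y\leq x_1$, it is at most $A_1\cdots A_{r-1}\leq B_{r-1}\leq2\beta^{-n}-1$.

Assume now that $r\geq2$ and $y>x_1$; in particular, $1\leq t\leq n-1$. Apply Lemma~\ref{neville} to the nodes $x_1,\ldots,x_r$ and the values $v_j:=x_j^{-t}\sgn\tilde l_j(y)$. By \eqref{weighted},
$$|h(y)|\leq G_{r-1}\leq\beta^{2-r}G_1.$$
To bound $G_1$, put $c:=\beta+\zeta\alpha$, so that $\alpha\leq c\leq x_2$, and $U:=(\zeta\alpha^{-t}+c^{-t})/\beta$. For $j\geq2$ we have $|g_{j,1}(y)|\leq A_1c^{-t}\leq U$. If $y\leq x_2$, then $|g_{1,1}(y)|\leq\alpha^{-t}$. If $y>x_2$, then $\lambda:=\frac{y-x_1}{x_2-x_1}\in[1,1/\beta]$, so
$$|g_{1,1}(y)|\leq(\lambda-1)\alpha^{-t}+\lambda c^{-t}\leq U.$$
Altogether,
$$\beta^n|h(y)|\leq\beta^{t+1}\max(\alpha^{-t},U)=\max(\beta u^t,\varphi(t)),\qquad\text{where }\varphi(t):=\zeta u^t+\left(\frac u{u+\zeta}\right)^t.$$
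We need this to be at most $u^n$. Clearly $\beta u^t\leq u^n$. As $\varphi$ is convex, it remains to check $\varphi(0)$ and $\varphi(n-1)$. We have $\varphi(0)=2-\beta\leq u^n$. The inequality $\varphi(n-1)\leq u^n$ is equivalent to $(u-\zeta)(u+\zeta)^{n-1}\geq1$, and
$$(u-\zeta)(u+\zeta)^{n-1}\geq(u-\zeta)\sum_{i=0}^{n-1}u^i\zeta^{n-1-i}=u^n-\zeta^n=2-\beta^n-\zeta^n\geq1,$$
since $\beta+\zeta=1$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the quantity in terms of which the constants are expressed.

\begin{notation}\label{gap}
For $L>0$ and $\rho\in[-L,L)$, put
$$\beta_n(\omega,L,\rho):=\inf\left\{x\in[0,1]\mid\text{there is an }e\in H_\omega+P_n\text{ with }\|e\|=e(x)=L\text{ and }e(0)\leq\rho\right\},$$
and $\beta_n(\omega,L):=\beta_n(\omega,L,-L)$. A function $e$ as above is called a {\em witness} for $x$.
\end{notation}

The set is nonempty, as $L(2X-1)$ is a witness for $1$. The next two lemmas show that the infimum is positive and that it controls the separation of alternation points.

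\begin{lemma}\label{gap-lb}
Let $L>0$, $\rho\in[-L,L)$ and $\eta:=(L-\rho)/2$. Then
$$\beta_n(\omega,L,\rho)\geq\left(\frac1{\sqrt{\omega(\eta)}}+n\sqrt{\frac{12L}\eta}\right)^{-2}.$$
\end{lemma}

\begin{proof}
Let $e=f-p$, with $f\in H_\omega$ and $p\in P_n$, be a witness for $x$. Put $N:=\|p'\|$. Markov's inequality on $[0,1]$, applied to $p'$, gives $\|p''\|\leq2n^2N$. Given $t\in(0,1]$, integrate $p'$ over an interval $[y,y+t]\subseteq[0,1]$ containing a point where $|p'|=N$. This yields
\begin{equation}\label{markov}
Nt(1-n^2t)\leq|p(y+t)-p(y)|\leq2L+|f(y+t)-f(y)|.
\end{equation}
Put $\lambda:=\eta/\omega(\eta)$. Cutting the interval into $\lfloor t/\omega(\eta)\rfloor+1$ equal parts shows that $|f(y+t)-f(y)|\leq\eta+\lambda t$. Since $\eta\leq L$, we get $(N-\lambda)t-n^2Nt^2\leq3L$. If $N>\lambda$, the choice $t:=(N-\lambda)/(2n^2N)$ gives $N-\lambda\leq n\sqrt{12LN}$, whence
$$\sqrt N\leq\sqrt\lambda+n\sqrt{12L}.$$
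This inequality also holds if $N\leq\lambda$. Now either $x\geq\omega(\eta)$, or $2\eta\leq e(x)-e(0)\leq\eta+Nx$ and so $Nx\geq\eta$. In both cases $x$ obeys the stated bound.
\end{proof}

\begin{lemma}\label{separation}
Let $e\in H_\omega+P_n$ with $\|e\|\geq L>0$, and let $x<x'$ be such that $e(x')=-e(x)=\pm\|e\|$. Then
$$x'-x\geq\beta_n(\omega,L)\max(1-x,x').$$
\end{lemma}

\begin{proof}
The class $H_\omega+P_n$ is closed under multiplication by numbers in $[-1,1]$ and under precomposition with affine maps of $[0,1]$ into itself. Therefore
$$t\mapsto\frac L{e(x')}\,e(x+(1-x)t)\qquad\text{and}\qquad t\mapsto\frac L{e(x)}\,e(x'(1-t))$$
are witnesses, with $\rho=-L$, for $\frac{x'-x}{1-x}$ and $\frac{x'-x}{x'}$, respectively.
\end{proof}

We shall also use the formula for the one-sided derivative of the norm \cite[Theorem 2.1]{KroPin10}: for continuous $e\neq0$ and $h$, as $\eps\to0^+$,
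\begin{equation}\label{gateaux}
\|e-\eps h\|=\|e\|+\eps\max_{|e(x)|=\|e\|}\big(-h(x)\sgn e(x)\big)+o(\eps).
\end{equation}

We can now prove the main result.

\begin{theorem}[constant of strong unicity]\label{main}
Let $K$ be a box, $f\in H_\omega$, $L\in(0,E]$ and $\beta:=\beta_n(\omega,L)$. Consider the following two situations:
\begin{enumerate}[(i)]
\item $I_0=\R$, in which case we put $\gamma:=\dfrac{\beta^n}{2-\beta^n}$;
\item $\dist(f(0),I_0)\leq\rho<L$, in which case we put $\alpha:=\beta_n(\omega,L,\rho)$ and $\gamma:=\min\left(\alpha^n,\dfrac{\beta^n}{2-\beta^n}\right)$.
\end{enumerate}
In either situation, if $p\in K$ and $\|f-p\|=E$, then for all $q\in K$,
$$\|f-q\|\geq E+\gamma\|q-p\|.$$
\end{theorem}

\begin{proof}
Write $[h]_k$ for the coefficient of $X^k$ in a polynomial $h$. Let
$$C_k:=\{\lambda(c-[p]_k)\mid\lambda\geq0,\ c\in I_k\},$$
which is one of $\{0\}$, $[0,\infty)$, $(-\infty,0]$ and $\R$. If $[g]_k\in C_k$ for all $k$, then $p+\eps g\in K$ for all small $\eps>0$.

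Put $e:=f-p$ and $Z:=\{x\in[0,1]\mid|e(x)|=E\}$. By uniform continuity, there are $s\geq0$ and points $z_1<\ldots<z_s$ in $(0,1)\setminus Z$ which cut $Z$ into consecutive nonempty parts $Z_0,\ldots,Z_s$ on which $e$ is constant, with alternating signs. Replacing $f$, $p$, $K$ by their negatives if necessary, we may assume that $e=(-1)^jE$ on $Z_j$. Pick $x_j\in Z_j$. By Lemma~\ref{separation}, the sequence $x_0<\ldots<x_s$ is $\beta$-separated.

Say that we are in the {\it free case} if $1\in C_0$, and in the {\it blocked case} otherwise. The blocked case can occur only in situation (ii). It means that $p(0)=\max I_0$, so that $e(0)\leq\rho<E$. Then $0\notin Z_0$, and hence $0\notin Z$. Moreover, as $\rho\geq0$, the function $(L/E)e$ is a witness for $x_0$, so in the blocked case $x_0\geq\alpha$.

\medskip\noindent{\bf Claim 1.} There are no $d_0<\ldots<d_s$ in $\{0,\ldots,n\}$ such that $(-1)^j\in C_{d_j}$ for all $j$.

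\smallskip\noindent{\bf Proof of the claim:} Suppose that there are. In the free case we may replace $d_0$ by $0$. Let $g$ be given by Lemma~\ref{signs}. Then $[g]_k\in C_k$ for all $k$, and $ge>0$ on $Z\setminus\{0\}$. If $0\in Z$, then we are in the free case, so $g(0)>0$ and $e(0)=E$. Thus $ge>0$ on the whole compact set $Z$. By \eqref{gateaux}, $p+\eps g\in K$ is a better approximation than $p$ for small $\eps>0$, a contradiction.\hfill$\blacksquare$

\medskip
Let $S$ be the polyhedron of all $h\in P_n$ that satisfy:
\begin{enumerate}[(a)]
\item $[h]_k\in C_k$ for $1\leq k\leq n$;
\item $(-1)^jh(x_j)\geq-1$ for $0\leq j\leq s$;
\item in the blocked case only, $h(0)\leq0$.
\end{enumerate}

\noindent{\bf Claim 2.} $S$ is bounded.

\smallskip\noindent{\bf Proof of the claim:} In the free case put $J:=\{0,\ldots,s\}$. In the blocked case put $J:=\{-1,0,\ldots,s\}$ and $x_{-1}:=0$. If $S$ is unbounded, then it contains a ray issuing from $0$. So there is an $h\neq0$ which satisfies (a) and has $(-1)^jh(x_j)\geq0$ for all $j\in J$.

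We first make these inequalities strict. Put $D:=\{0\}\cup\{k\mid[h]_k\neq0\}$. Since interpolation from $P_D$ is uniquely solvable, $h$ has fewer than $|D|$ zeros in $[0,1]$, and some $w\in P_D$ takes the value $(-1)^j$ at each $x_j$ where $h$ vanishes. Adding a small positive multiple of $w$ to $h$ preserves the signs of the nonconstant coefficients. We may therefore assume that $(-1)^jh(x_j)>0$ for all $j\in J$.

Now $h$ has at least $|J|-1$ zeros in $(0,x_s)$, so its coefficients have $v\geq|J|-1$ sign changes. Choose $v+1$ coefficients of strictly alternating signs, the last of them being the leading one. If $v=|J|-1$, then $h$ has no zero beyond $x_s$, so this last coefficient has the sign $(-1)^s$. If $v\geq|J|$, we can discard the last coefficient should it have the other sign. Either way we obtain strictly increasing degrees $(d_j)_{j\in J}$ with $(-1)^j[h]_{d_j}>0$.

Let $0\leq j\leq s$. If $d_j>0$, then $(-1)^j\in C_{d_j}$ by (a). If $d_j=0$, then $j=\min J$, so $j=0$ and we are in the free case, where $1\in C_0$. This contradicts Claim 1.\hfill$\blacksquare$

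\medskip
Thus $S$ is the convex hull of its vertices. At a vertex $h$, some $n+1$ linearly independent constraints hold with equality. Suppose that $n-r$ of these come from (a). They say that $h\in P_D$ for a set $D$ with $0\in D$ and $|D|=r+1$. If the other $r+1$ all come from (b), then $\|h\|\leq B_r\leq2\beta^{-n}-1$ by Proposition~\ref{lebesgue}. Otherwise we are in the blocked case, $h(0)=0$, and $|h|=1$ at $r$ of the points $x_0,\ldots,x_s\in[\alpha,1]$, so Proposition~\ref{lebesgue0} applies. In both cases $\|h\|\leq1/\gamma$, and by convexity this holds throughout $S$.

Finally, let $q\in K$ and $\eps>\|f-q\|-E$. For $0\leq j\leq s$,
$$E-(-1)^j(q-p)(x_j)=(-1)^j(f-q)(x_j)\leq E+\eps,$$
so $(q-p)/\eps$ satisfies (b). It satisfies (a) and (c) because $q\in K$. Hence $\gamma\|q-p\|\leq\eps$, and we let $\eps$ decrease to $\|f-q\|-E$.
\end{proof}

\begin{corollary}[modulus of uniqueness]\label{modulus}
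In either situation of Theorem~\ref{main}, $\gamma\delta/2$ is a modulus of uniqueness. So is
$$\Psi(\delta)=\frac14\left(\frac1{\sqrt{\omega(\eta)}}+n\sqrt{\frac{12L}\eta}\right)^{-2n}\cdot\delta,$$
where $\eta:=L$ in situation (i) and $\eta:=(L-\rho)/2$ in situation (ii).
\end{corollary}

\begin{proof}
If $\|f-p_i\|\leq E+\gamma\delta/2$, then $\|p_i-p\|\leq\delta/2$, which gives the first statement. We have $\gamma\geq\beta^n/2$ in situation (i), and $\gamma\geq\alpha^n/2$ in situation (ii), as $\alpha\leq\beta$. Now apply Lemma~\ref{gap-lb}.
\end{proof}

We turn to optimality. Call $\omega$ {\it regular} if it is the inverse of an increasing subadditive bijection $\Omega:[0,\infty)\to[0,\infty)$. In that case $H_\omega$ is the familiar class of all $f$ with
$$|f(x)-f(y)|\leq\Omega(|x-y|)\quad\text{for all }x,y\in[0,1].$$
It contains the functions $x\mapsto c\pm\Omega(|x-z|)$, and it is closed under pointwise suprema and infima of bounded families. The next lemma, which uses McShane's envelope construction \cite{McS34}, provides witnesses with a single maximum point.

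\begin{lemma}\label{peak}
Let $\omega$ be regular and $\rho\in[-L,L)$. Suppose that $\beta_n(\omega,L,\rho)<b<1$ or that $b=1$. Then $b$ has a witness $e$ such that $e(y)<L$ for all $y\neq b$.
\end{lemma}

\begin{proof}
For $b=1$ take $L(2X-1)$. Otherwise, take a witness for some $x<b$ and precompose it with $y\mapsto xy/b$. We obtain a witness $f_1-p$ for $b$, with $p\in P_n$, such that $|f_1(y)-f_1(z)|<\Omega(|y-z|)$ whenever $y\neq z$. Put
$$f(y):=\max\left(f_1(b)-\Omega(|y-b|),\ \max_{z\in[0,1]}\big(p(z)-L-\Omega(|y-z|)\big)\right).$$
Then $f\in H_\omega$. Since $p-L\leq f_1$, we have $p-L\leq f\leq f_1$ and $f(b)=f_1(b)$, so $e:=f-p$ is a witness for $b$. Let $y\neq b$. If the maximum defining $f(y)$ is attained by the term with $z=y$, then $e(y)=-L$. Every other term is strictly smaller than $f_1(y)\leq p(y)+L$. In both cases $e(y)<L$.
\end{proof}

\begin{theorem}[optimality]\label{sharp}
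Let $\omega$ be regular and $L>0$. Fix situation (i) of Theorem~\ref{main}, or situation (ii) with a given $\rho\in[0,L)$. Let $\gamma$ be the corresponding constant and $\gamma'>\gamma$. Then there are a box $K$ and an $f\in H_\omega$ in that situation, with $E=L$ and best approximation $p$, and an $h\in P_n$ such that for all small $\eps>0$ the polynomial $q:=p+\eps h$ lies in $K$ and
$$\|f-q\|<E+\gamma'\|q-p\|.$$
\end{theorem}

\begin{proof}
Suppose first that $\gamma'>\beta^n/(2-\beta^n)$. Choose $b$ as in Lemma~\ref{peak}, with $-L$ in place of $\rho$, such that $b^n/(2-b^n)<\gamma'$. Let $e=f-p$ be the witness given by that lemma, and put
$$K:=\left\{p+\sum_{k=0}^nc_kX^k\mid c_0\in\R,\ c_1,\ldots,c_n\leq0\right\}.$$
For $q\in K$, the function $q-p$ is nonincreasing on $[0,1]$, so $(f-q)(b)-(f-q)(0)\geq2L$. Thus $E=L$ and $p$ is a best approximation. As $I_0=\R$, this example belongs to both situations. The polynomial $h:=1-2(X/b)^n$ is at most $1$ on $[0,1]$ and equals $-1$ at $b$, the only point where $e=L$. By \eqref{gateaux}, $\|e-\eps h\|=L+\eps+o(\eps)$, whereas $\gamma'\|h\|=\gamma'(2b^{-n}-1)>1$.

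It remains to treat situation (ii) with $\gamma'>\alpha^n$. Apply Lemma~\ref{peak} with the given $\rho$ and a $b$ such that $b^n<\gamma'$. Define $K$ as above, but with the further constraint $c_0\leq0$. Then $\dist(f(0),I_0)=\max(0,e(0))\leq\rho$. For $q\in K$ we have $(f-q)(b)\geq L$, so again $E=L$ and $p$ is a best approximation. With $h:=-(X/b)^n$, formula \eqref{gateaux} gives $\|e-\eps h\|=L+\eps+o(\eps)$, whereas $\gamma'\|h\|=\gamma'b^{-n}>1$.
\end{proof}

\section{Further remarks}\label{sec:rem}

We first compare our modulus with that of Theorem~\ref{sipos}, in the notation used there. Since $L\leq\|f\|+\|p_0\|\leq\frac23M$, we have $\chi\leq1/(12n^2)$. We also have $\chi\leq\omega(L/4)$. Using \eqref{explicit} with $L/4$ in place of $L$, we see that
$$\Psi(\delta)=\frac14\left(\frac\chi4\right)^n\cdot\delta$$
is a modulus of uniqueness. Even this weakened form improves on Theorem~\ref{sipos} for all values of the parameters. The quadratic exponent in \cite{Sip19} comes from estimating the numerator and the denominator of $\theta_j$ separately. The number $M$ disappears because Lemma~\ref{gap-lb} bounds $p'$ in terms of the local oscillation of $p$, rather than its norm.

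We do not have a closed formula for $\beta_n(\omega,L)$, but its size can be described for all values of the parameters.

\begin{proposition}\label{size}
Let $\omega$ be regular, with inverse $\Omega$, and let $\beta:=\beta_n(\omega,L)$. Let $\xi$ be the positive solution of
$$\Omega(\xi)+n^2\left(2L+\Omega(n^{-2})\right)\xi=2L.$$
Then $\xi/4\leq\beta\leq13\xi$. Moreover, for fixed $n$ and $L\to0$, we have $\beta\sim L$ if $\Omega(t)=t$, and $\beta\sim(2L)^{1/a}$ if $\Omega(t)=t^a$ with $0<a<1$.
\end{proposition}

\begin{proof}
Put $W:=\Omega(n^{-2})$ and $R:=2L+W$. If $f-p$ is a witness for $x$, then \eqref{markov} with $t=1/(2n^2)$ gives $\|p'\|\leq4n^2R$, so $2L\leq\Omega(x)+4n^2Rx$. Hence
\begin{equation}\label{lower}
2L\leq\Omega(\beta)+4n^2R\beta,
\end{equation}
which implies that $4\beta\geq\xi$.

For the upper bounds, observe that if $Q\in P_n\cap H_\omega$ is nonnegative on $[0,1]$ and $Q(0)=0$, then for $x\in[0,1]$,
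\begin{equation}\label{upper}
\Omega(x)+Q(x)\geq2L\quad\text{implies}\quad\beta\leq x.
\end{equation}
Indeed, $f:=\min(\Omega-L,L-Q)$ lies in $H_\omega$, and $f+Q=\min(\Omega+Q-L,L)$ is a witness for $x$.

Let $T\in P_n$ be the rescaled Chebyshev polynomial defined by $T(\sin^2t)=\sin^2nt$, and put $x^*:=\sin^2\frac\pi{2n}\leq\frac{\pi^2}{4n^2}$. On $[0,1]$ we have $0\leq T\leq1$ and $|T'|\leq n^2$, and on $[0,x^*]$ we have $T(x)\geq4n^2x/\pi^2$. As $L(2T-1)$ is a witness for $x^*$, we may assume that $13\xi<x^*$, and so $n^2\xi<1/5$. The equation for $\xi$ then gives $R-W\leq W+R/5$, that is, $R\leq5W/2$. By subadditivity, $\frac W2\min(1,n^2t)\leq\Omega(t)$ for all $t\geq0$, so $Q:=WT/2$ lies in $H_\omega$. Since
$$Q(13\xi)\geq\frac{26}{\pi^2}Wn^2\xi\geq Rn^2\xi,$$
we get $\beta\leq13\xi$ from \eqref{upper}.

Now let $L$ be small. If $\Omega(t)=t$, then \eqref{upper} with $Q=X$ gives $\beta\leq L$, and Lemma~\ref{gap-lb} gives $\beta\geq(1-o(1))L$. If $\Omega(t)=t^a$ with $a<1$, then \eqref{upper} with $Q=0$ gives $\beta\leq(2L)^{1/a}$, and then \eqref{lower} gives $2L\leq(1+o(1))\beta^a$.
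\end{proof}

Thus the optimal constant in situation (i) always lies between $\frac12(\xi/4)^n$ and $(13\xi)^n$. As $L\to0$, it is asymptotic to $\frac12L^n$ for the Lipschitz class and to $\frac12(2L)^{n/a}$ for the H\"older class of order $a<1$.

In the next three remarks we assume that $I_0=\R$ and test our bounds on the following functions. Let $\Omega(t)=t^a$ with $0<a<1$, let $L$ be small and put $b:=(2L)^{1/a}$. Let $f_s$ take the value $(-1)^{j+1}L$ at $jb$ for $0\leq j\leq s$, vanish on $[(s+1)b,1]$, and be linear on each interval $[jb,(j+1)b]$. Then $|f_s(x)-f_s(y)|\leq b^a\min(1,|x-y|/b)\leq|x-y|^a$, so $f_s\in H_\omega$.

\begin{remark}\label{factor} \rm
For regular $\omega$, Theorem~\ref{sharp} shows that any modulus of uniqueness depending only on $n$, $\omega$ and $L$ satisfies $\limsup_{\delta\to0}\Psi(\delta)/\delta\leq\gamma$. So the modulus $\gamma\delta/2$ is within a factor $2$ of the best linear one. We do not determine this factor in general, but for H\"older classes $\gamma\delta/2$ is asymptotically the best linear modulus as $L\to0$.

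To see this, take $f:=f_2$, with $K:=\{c+c'X^{n-1}+c''X^n\mid c'\leq0\}$ if $n\geq2$ and $K:=P_1$ if $n=1$. By Descartes' rule, no element of $K$ has the signs $-,+,-$ at $0,b,2b$. Hence $E=L$ and the best approximation is $0$. The polynomials
$$h_1:=1-2(X/b)^n,\qquad h_2:=1-4(X/b)^{n-1}+2(X/b)^n$$
lie in the cone $K$, equal $-1$ at $b$, and are at most $1$ at $0$ and $2b$. By \eqref{gateaux}, $\|f-\eps h_i\|=L+\eps+o(\eps)$, while $\|h_1-h_2\|\geq4(1-b)b^{-n}$. So if $\kappa\delta$ is a modulus of uniqueness, then $\kappa\leq\frac{b^n}{4(1-b)}\sim\frac\gamma2$.

In this example we may take $p_0=0$ and $M=\frac52L$, so that $\chi$ has the same order as $b$. Therefore the exponent $n$ cannot be lowered even if dependence on $M$ is allowed as in Theorem~\ref{sipos}.
\end{remark}

\begin{remark} \rm
If only $m$ of the intervals $I_k$ differ from $\R$, then $r\geq n-m$ at every vertex in the proof of Theorem~\ref{main}. By \eqref{mono}, $1/B_{n-m}$ is then a constant of strong unicity. For classical Chebyshev approximation, where $m=0$, this constant is
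$$\prod_{k=1}^n\frac{1-(1-\beta)^k}{1+(1-\beta)^k},$$
which is asymptotic to $n!\,(\beta/2)^n$ as $\beta\to0$. It is asymptotically optimal for H\"older classes. Indeed, the best approximation of $f_{n+1}$ from $P_n$ is $0$, by the alternation theorem. The polynomial $h:=\sum_{k=0}^n(-2)^k\binom{X/b}k$ equals $(-1)^j$ at $jb$ for $0\leq j\leq n$, and so it has the sign $(-1)^n$ at $(n+1)b$. Thus $\|f_{n+1}-\eps h\|=L+\eps+o(\eps)$, while $|h(1)|\sim(2/b)^n/n!$ and $b\sim\beta$.
\end{remark}

\begin{remark} \rm
As in \cite[Proposition 16.18]{Koh08} and \cite[Section 4]{Sip19}, one can dispense with $L$ by giving up linearity: for any $\omega$ and all $\delta>0$,
$$\Psi^*(\delta):=\frac\delta4\cdot\beta_n\left(\omega,\frac\delta4\right)^n$$
is a modulus of uniqueness. If $E\geq\delta/4$, this follows from Corollary~\ref{modulus}. Otherwise $\|p_1-p_2\|\leq2E+2\Psi^*(\delta)\leq\delta$.

For H\"older classes $\Psi^*(\delta)$ has the order $\delta^{1+n/a}$ as $\delta\to0$, and this order is optimal. In the example of Remark~\ref{factor} with $L=2\delta$, we have $f_2\leq0$ on $[2b,1]$. So $q:=-LX^n\in K$ satisfies $\|f_2-q\|\leq E+L(2b)^n$, although $\|q-0\|>\delta$. Any modulus independent of $L$ is therefore smaller than $2^{n+1}\delta(4\delta)^{n/a}$ for small $\delta$.
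\end{remark}

Finally, one always has $E\geq\dist(f(0),I_0)$, and situation (ii) applies, with suitable $\rho$ and $L$, whenever the inequality is strict. The case of equality cannot be included. For $f=1$ and $K=\{q\in P_n\mid q(0)=0\}$, every $cX$ with $0\leq c\leq2$ is a best approximation.

\end{document}
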